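\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hol}{hol}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\bD{\mathbb{D}}
\def\bP{\mathbb{P}}
\def\cG{\mathcal{G}}
\def\bv{\mathbf{v}}
\def\De{\Delta}
\def\de{\delta}
\def\eps{\epsilon}
\def\w{\omega}
\def\la{\lambda}

\begin{document}

\title[Nondisplaceable fibers with vanishing invariants]{Nondisplaceable toric fibers with vanishing Floer invariants in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide the displaceability of every Lagrangian fiber in a family of closed toric $4$-orbifolds with two $A_1$ singular points. The answer is not the one predicted by Floer theory. There is a segment of nondisplaceable fibers whose bulk deformed potential has no critical point, whatever ghost facets are added. We find the exact endpoint of this segment by matching a new obstruction with a new displacement. There are also open sets of such fibers in compact toric orbifolds and in convex toric domains in $\C^2$.
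\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Let $(M,\w)$ be a symplectic toric manifold or orbifold with moment polytope $\De$. Over each interior point $u\in\De$ lies a Lagrangian torus $L_u$. It is \emph{displaceable} if $\phi(L_u)\cap L_u=\emptyset$ for some compactly supported Hamiltonian diffeomorphism $\phi$, and \emph{nondisplaceable} otherwise. The basic problem is to read off from $\De$ which fibers are which.

The standard obstruction is a critical point of the bulk deformed potential. It comes from the work of Fukaya--Oh--Ohta--Ono \cite{FOOO} on closed toric manifolds. Woodward \cite{Wd} and Wilson--Woodward \cite{WW} extended it to orbifolds and open polytopes, where one gains information by adding ghost facets. As in \cite{ABM}, we say that $L_u$ has \emph{nonzero qW invariants} if some such potential has a critical point. In the other direction, fibers can be displaced by McDuff's probes \cite{Mc11} and by the extended probes of Abreu--Borman--McDuff \cite{ABM}. For smooth toric $4$-manifolds, Schmitz \cite{Sc} displaces many more by using probes in almost toric bases.

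Abreu, Borman and McDuff compared the two sides on a large collection of orbifolds, resolutions and open polytopes in dimension four. They often found a gap between them. They expected the gap to be a defect of the constructions, so that a fiber with vanishing invariants would always be displaceable.

We show that for orbifolds and open polytopes this expectation is false, already in dimension four. In our main example we find the true boundary between rigidity and flexibility, and it lies in the middle of the gap.

\subsection{Main results}

\subsubsection{A closed orbifold}
For $G>\frac12$ let $M_G$ be the closed toric orbifold with polygon
$$
\De_G=\{(x,p)\in\R^2 \mid x\ge0,\ \ -1\le p\le1,\ \ 2x\le 2G+p\}
$$
and trivial labels. Its only singularities are two $A_1$ points, which lie over the ends of the slant edge. Write $L_a$ for the fiber over $(a,0)$.

\begin{thm}\label{t:main}
Let $G\ge3$. A fiber $L_u\subset M_G$ is nondisplaceable if and only if $u$ lies on one of the segments
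\begin{gather*}
I=\{(a,0)\mid \tfrac G2+\tfrac18\le a\le G-\tfrac12\},\\
I_+=\{(G-\tfrac12+p,\,p)\mid 0\le p<1\},\qquad I_-=\{(G-\tfrac12,\,p)\mid -1<p\le0\}.
\end{gather*}
The qW invariants of $L_a$ vanish for $a<\frac G2+\frac14$. In particular, for
$$
\tfrac G2+\tfrac18\le a<\tfrac G2+\tfrac14
$$
the fiber $L_a$ is nondisplaceable and has vanishing qW invariants.
\end{thm}

The horizontal probe displaces $L_a$ for $a<\frac G2$, and the qW invariants become nonzero at $a=\frac G2+\frac14$. Thus the first half of the interval between these values is displaceable, and the second half is not; see Figure~\ref{f:main}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\draw (0,-1)--(2.5,-1)--(3.5,1)--(0,1)--cycle;
\draw[dotted] (0,0)--(1.625,0);
\draw[thick] (1.75,0)--(2.5,0)--(3.5,1);
\draw[thick] (2.5,0)--(2.5,-1);
\draw[line width=4pt,gray] (1.625,0)--(1.75,0);
\node[above] at (2.1,0) {$I$};
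\node[above left] at (3,0.5) {$I_+$};
\node[left] at (2.5,-0.5) {$I_-$};
\end{tikzpicture}
\caption{The nondisplaceable fibers of $M_3$. Those on the short gray segment have vanishing qW invariants.}
\label{f:main}
\end{figure}

\subsubsection{Open sets of fibers}
If the bottom edge cannot be crossed, the exceptional fibers fill an open set.

\begin{cor}\label{c:open}
Let $G\ge3$, and let $X$ be either
\begin{itemize}
\item the compact toric orbifold with polygon $\De_G$ and a label $m\ge2$ on the edge $p=-1$, or
\item the convex toric domain $\{x_2<2,\ 2x_1+x_2<2G+1\}\subset\C^2$, where $x_j=\pi|z_j|^2$. Here we put $(x,p)=(x_1,1-x_2)$.
\end{itemize}
Then every fiber of $X$ over the nonempty open triangle
$$
p<0,\qquad G+\tfrac{1+p}4<2x<G+\tfrac12+p
$$
is nondisplaceable and has vanishing qW invariants.
\end{cor}

We do not settle the case of closed smooth toric $4$-manifolds, nor the unknown region of $\bP(1,3,5)$ in \cite{ABM}. Our argument needs the singular points, which a Hamiltonian isotopy has to avoid.

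\subsubsection{The method}
The obstruction is a property of a disjoint pair $L_a$, $\phi(L_a)$. We build a fibration by symplectic spheres in which each torus is a family of equators over a circle in the base. The slant edge forces the holonomy around the boundary of the base to be essentially a half turn of the sphere. We then compare the holonomies by means of the \emph{average} of the two Lagrangian spectral invariants of the equator. This average vanishes on involutions, and it is subadditive up to $\frac14$ of the area of a hemisphere. The result is the inequality $2a<G+\frac14$. An explicit construction, which we call a twisted probe, shows that it is sharp.

Fibrations compatible with a Lagrangian torus were constructed by Dimitroglou Rizell--Goodman--Ivrii \cite{DGI}, and we follow their way of smoothing broken fibers. Several tori at once are treated in \cite{CD,HK1,HK2}. The closest earlier work is that of Hind--Kerman \cite{HK1,HK2}, who use such foliations to reduce intersection problems to Gromov's theorem on exact Lagrangians. We study the holonomy instead. The link between curvature, holonomy and spectral invariants goes back to Polterovich \cite{Po} and Entov \cite{En}. Bounding a defect by a relation in quantum homology is an idea of Entov--Polterovich \cite{EP}; see also \cite{KS}. Polterovich--Shelukhin \cite{PS} proved packing obstructions for products of a circle and an equator by a different method. Hind--Kerman \cite{HK2} displace such products by a construction related in spirit to ours.

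\subsubsection{Organization of the paper}
Section~\ref{s:twist} describes twisted probes. In Section~\ref{s:orb} we compute the qW invariants, state the obstruction (Theorem~\ref{t:obs}), and deduce the results above. Section~\ref{s:proof} contains the proof of the obstruction.

\section{Twisted probes}\label{s:twist}

\subsection{Coordinates}
Let $S$ be the sphere of area $2$, with cylindrical coordinates $(p,\theta)\in[-1,1]\times\R/\Z$ and area form $\w_S=dp\wedge d\theta$. An \emph{equator} is an embedded circle that divides $S$ into two discs of area $1$. Every equator is Hamiltonian isotopic to $C_0=\{p=0\}$. Let $R_\sigma(p,\theta)=(p,\theta-\sigma)$.

On $\C$ we use action-angle coordinates $(x,t)$, with $t\in\R/\Z$ and area form $dx\wedge dt$, and we write $S^1(a)=\{x=a\}$. The complement in $M_G$ of the divisor over the slant edge is
$$
X_G=\{x<G+p/2\}\subset\C\times S,
$$
and $L_a=S^1(a)\times C_0$.

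A \emph{probe} is a segment in $\De$ that starts at an interior point of an edge and has an integral direction whose pairing with the primitive inward conormal of that edge is $1$. Fibers over points less than halfway along a probe are displaceable \cite[Lemma 2.4]{Mc11}, \cite{ABM}.

\subsection{The displaceability method}
The horizontal probe through $(a,0)$ is a family of cylinders parametrized by $C_0$. We replace $C_0$ by an equator that makes a half turn as $t$ goes around, so that the probe runs parallel to the slant edge. We also replace the equator in $L_a$ by a second one, chosen as follows.

\begin{lem}\label{l:BC}
For each $\eps\in(0,\frac12)$ there are equators $B$ and $C$ such that
$$
R_\sigma(B)\cap C\subset\{p\ge\tfrac12-\eps\}\qquad\text{for all }\sigma\in[0,\tfrac12].
$$
\end{lem}

\begin{proof}
Choose $\de\in(0,\frac14)$ with $(\frac12+2\de)(\frac12-\eps)<\frac12(\frac12-2\de)$. Then there is a smooth function $f\colon\R/\Z\to[-\frac12,\frac12]$ of mean zero with $f\ge\frac12-\eps$ on $[-\de,\frac12+\de]$. Let $B$ be its graph.

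The rectangle $\{\de\le\theta\le1-\de,\ |p|\le\frac12\}$ has area less than $1$. Enlarge it inside $\{|p|>\frac12\}$ to a smooth disc of area $1$, and let $C$ be the boundary of this disc. The curve $R_\sigma(B)$ is the graph of $f(\theta+\sigma)$. It can meet $C$ only at $\theta=\pm\de$, where $f(\pm\de+\sigma)\ge\frac12-\eps$.
\end{proof}

\begin{thm}\label{t:twist}
If $\frac34\le a<G-1$ and $2a<G+\frac14$, then $L_a$ is displaceable in $X_G$, and hence in $M_G$.
\end{thm}

\begin{proof}
Choose $\eps\in(0,\frac12)$ with $2a+\eps<G+\frac14$, and take $B,C$ from Lemma~\ref{l:BC}. Since $S^1(a)\times S\subset X_G$, the torus $L_a$ is Hamiltonian isotopic to $S^1(a)\times C$.

For $t\in(0,1)$, $x\in\R$ and $z\in S$ put
$$
\Psi_\kappa(x,t,z)=\big(x+\kappa p(z),\ t,\ R_{\kappa t}(z)\big).
$$
This is the time $\kappa$ flow of the Hamiltonian $\pm tp$. Choose circles in the $(x,t)$-plane, each enclosing area $a$,
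$$
\Lambda_0\subset(\tfrac12,\,G-\tfrac12)\times(0,1),\qquad \Lambda_1\subset(a-\tfrac14+\eps,\,G)\times(0,1).
$$
Both rectangles have area greater than $a$, so this is possible. Now perform three isotopies.
\begin{itemize}
\item Move $L_a$ to $\Lambda_0\times B$ inside $\{x<G-\frac12\}\times S$.
\item Apply $\Psi_\kappa$ for $0\le\kappa\le\frac12$.
\item Move $\Psi_{1/2}(\Lambda_0\times B)$ to $L'=\Psi_{1/2}(\Lambda_1\times B)$, by moving $\Lambda_0$ to $\Lambda_1$ inside $(\frac12,G)\times(0,1)$.
\end{itemize}
Each isotopy is Hamiltonian and keeps the torus inside $X_G$, so it can be cut off to have compact support there.

Suppose that $\Psi_{1/2}(x,t,z)\in S^1(a)\times C$ with $(x,t)\in\Lambda_1$ and $z\in B$. Then $p(z)\ge\frac12-\eps$, so
$$
x=a-\tfrac12p(z)\le a-\tfrac14+\tfrac\eps2 .
$$
This contradicts the choice of $\Lambda_1$. Hence $L'$ and $S^1(a)\times C$ are disjoint Hamiltonian images of $L_a$.
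\end{proof}

\section{Displaceability in $M_G$ and related spaces}\label{s:orb}

\subsection{Potential functions}
Let $\ell_i=\langle\eta_i,\cdot\rangle+\kappa_i$ run over the affine functions that define the facets of $\De$, together with finitely many \emph{ghost facets}. A ghost facet is an affine function with $\eta_i\in\Z^2$ that is nonnegative on $\De$ and vanishes there at most at a vertex. Let $\Lambda_{\ge0}$ be the Novikov ring over $\C$ in the variable $q$; every unit in it is an exponential. For $\alpha_i\in\Lambda_{\ge0}$ and $\beta\in\Lambda_{\ge0}^2$ put
$$
W_{u,\alpha}(\beta)=\sum_i e^{\langle\eta_i,\beta\rangle+\alpha_i}\,q^{\ell_i(u)} .
$$
The fiber $L_u$ has nonzero qW invariants if $W_{u,\alpha}$ has a critical point for some ghost facets and some $\alpha$. In that case $L_u$ is nondisplaceable \cite[Theorem 7.1]{Wd}, \cite[Theorem 4.7]{WW}. The facets of $\De_G$ are given by
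$$
\ell_0=x,\qquad \ell_\pm=1\mp p,\qquad \ell_s=2G+p-2x .
$$

\begin{lem}\label{l:vanish}
Let $G\ge3$, and let $u=(x,p)$ be an interior point of $\De_G$ with $2x<G+\frac12+\min(p,0)$. Then the qW invariants of $L_u$ vanish, both in $M_G$ and in the spaces of Corollary~\ref{c:open}.
\end{lem}

\begin{proof}
Each facet or ghost facet $\ell$ with conormal $\eta$ satisfies $\ell(u)\ge\langle\eta,u-w\rangle$ for all $w\in\De_G$. Suppose that $\ell\ne\ell_0$ and that the first coordinate of $\eta$ is nonzero. We claim that $\ell(u)>x$.

This is clear for a ghost facet with $\eta=(1,0)$. For any other $\eta=(m,j)$ with $m\ge1$, the points $w=(0,\pm1)$ give $\ell(u)\ge mx+|j|(1-|p|)>x$.

Let $\eta=(-1,j)$. If $j\le0$, then $w=(G+\frac12,1)$ gives $\ell(u)\ge G+\frac12-x>x$. If $j\ge1$, then $w=(G-\frac12,-1)$ gives $\ell(u)\ge G+\frac12+p-x>x$.

Finally, if $\eta=(-m,j)$ with $m\ge2$, then $w=(G+\frac p2,p)$ gives $\ell(u)\ge2G+p-2x>x$.

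Therefore $\partial_{\beta_1}W_{u,\alpha}$ has exactly one term of lowest order in $q$, and it cannot vanish.
\end{proof}

\begin{lem}\label{l:legs}
Let $G\ge3$. The qW invariants of $M_G$ are nonzero at the points of $I_\pm$ with $p\neq0$, and at $(a,0)$ for $\frac G2+\frac14\le a<G-\frac12$.
\end{lem}

\begin{proof}
In each case we make $\beta=0$ critical, by solving $\sum_ie^{\alpha_i}q^{\ell_i(u)}\eta_i=0$.

On $I_\pm$ add the ghost facet $\ell_g=\frac12(\ell_s+\ell_\pm)$. There $\ell_s=\ell_\pm=\ell_g<1$, and the other two facets are further away. The conormals $\eta_g,\eta_\pm$ form a basis, and $\eta_s=2\eta_g-\eta_\pm$. Set the remaining $\alpha_i$ equal to $0$ and solve for $e^{\alpha_g}$ and $e^{\alpha_\pm}$. The solutions have leading terms $-2$ and $1$, so they are units.

At $(a,0)$ put $b=2G-2a>1$ and $c=\min(a,b)$. Since $c\ge G+\frac12-a$, there is a ghost facet with conormal $(-1,0)$ and $\ell_g(u)=c$. Take $e^{\alpha_g}=q^{a-c}-2q^{b-c}$, $e^{\alpha_+}=1+q^{b-1}$, and the other $\alpha_i$ equal to $0$.
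\end{proof}

\subsection{The obstruction and its consequences}

\begin{thm}\label{t:obs}
Let $1<a<G-\frac12$. If $L_a$ is displaceable in $M_G$, then $2a<G+\frac14$.
\end{thm}

The proof is given in Section~\ref{s:proof}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Displaceability is an open condition on $u$. So the fibers over $I\cup I_+\cup I_-$ are nondisplaceable, by Theorem~\ref{t:obs} and Lemma~\ref{l:legs}. Let $u=(x,p)$ be any other interior point.

If $x>G-\frac12$, the vertical chord through $u$ is a probe from each of its ends. Its midpoint lies on $I_+$, so $L_u$ is displaceable. If $x\le G-\frac12$ and $p>0$, use the vertical probe from the top edge. If $x<G-\frac12$ and $p<0$, use the one from the bottom edge.

There remain the points $(a,0)$ with $a<\frac G2+\frac18$. The horizontal probe displaces these for $a<\frac G2$, and Theorem~\ref{t:twist} does so for $a\ge\frac G2$. The statement about qW invariants is Lemma~\ref{l:vanish}.
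\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:open}]
The invariants vanish by Lemma~\ref{l:vanish}. In the labelled orbifold, Hamiltonian isotopies preserve the singular divisor over $\{p=-1\}$. So in both cases a displacement of $L_u$ can be cut off to give one in the part of $M_G$ over $\{p>-1\}$.

Let $u=(x_0,p_0)$ lie in the triangle, so that $-\frac13<p_0<0$, and put $\la=1-p_0$. Lower the bottom edge of $\De_G$ to $p=p_0-\la<-1$. After translating by $(0,-p_0)$ and rescaling by $1/\la$, the new polygon is $\De_{G'}$ with $G'=(G+\frac{p_0}2)/\la$, and $u$ becomes $(a,0)$ with $a=x_0/\la$. We have $1<a<G'-\frac12$, since $G\ge3$ and $\la<\frac43$. A displacement of $L_u$ would displace $L_a$ in $M_{G'}$. Theorem~\ref{t:obs} would then give
$$
2x_0<G+\tfrac{p_0}2+\tfrac\la4=G+\tfrac{1+p_0}4,
$$
contrary to assumption.
\end{proof}

\section{Proof of the obstruction}\label{s:proof}

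Fix $1<a<G-\frac12$. Put $L=L_a$ and $b=2G-2a>1$, and suppose that $\phi(L)\cap L=\emptyset$. The proof has three stages.
\begin{description}
\item[Stage 1] The two hemispheres attached to $L$ persist as holomorphic planes for all generic almost complex structures, because their area is minimal.
\item[Stage 2] The planes of $L$ and of $\phi(L)$ fit into one fibration by symplectic spheres over a disc.
\item[Stage 3] Spectral invariants constrain the holonomy of this fibration.
\end{description}

\subsection{Punctured curves in the resolution}
Hamiltonian isotopies fix the two singular points. After a cutoff, we may therefore assume that the isotopy leading to $\phi$ is supported away from them. Put $\xi=(x-a,p)$, and choose $r>0$ so small that $U=\{|\xi|\le r\}$ lies over the interior of $\De_G$ and $U\cap\phi(U)=\emptyset$.

Let $Y$ be the toric manifold obtained by imposing the further inequalities
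$$
G+\tfrac12-x\ge\de,\qquad G+\tfrac12-x+p\ge\de .
$$
Here $0<\de<\min(\frac r2,\frac{b-1}2)$ is so small that these cuts miss $U$, the hypersurface $\{x=a\}$ and the support of the isotopy. We regard $\phi$ as a Hamiltonian diffeomorphism of $Y$.

Denote the toric divisors of $Y$ by $D_0,D_\pm,D_s,E_1,E_2$. The two new ones, $E_1$ and $E_2$, are $(-2)$-spheres of area $2\de$. Each meets the $(-1)$-sphere $D_s$ once, and $D_s$ has area $1-2\de$. The class $F=[D_0]=[E_1+2D_s+E_2]$ has $F\cdot F=0$ and area $2$.

For $A\in H_2(Y,L)$, the Maslov index $\mu(A)$ is twice the total intersection number with the toric divisors. The area is the sum of these intersection numbers, weighted by the affine distances from $(a,0)$ to the edges. Hence
\begin{equation}\label{e:area}
\w(A)-\tfrac12\mu(A)=(a-1)\,A\cdot D_0+(b-1)\,A\cdot D_s+\big(\tfrac{b-1}2-\de\big)\,A\cdot(E_1+E_2).
\end{equation}
All three coefficients are positive.

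The set $U\smallsetminus L$ is a negative cylindrical end over the unit cotangent bundle $\T^3$ of the flat torus. Its closed Reeb orbits are the oriented closed geodesics. We use the setup of \cite[\S\S2--3]{DGI}. An almost complex structure $J$ on $Y\smallsetminus L$ is \emph{admissible} if it is tame, equals the standard cylindrical structure on $U\smallsetminus L$, and equals the toric structure near $E_1\cup E_2$.

A \emph{curve} is a nonconstant $J$-holomorphic sphere of finite energy with $k\ge0$ punctures. It has a class in $H_2(Y,L)$, whose Maslov index is even. If $k>0$, its area is at least $r$, by Stokes' theorem in $U$. We need the following standard facts. They also hold for the union of two disjoint tori.

\begin{enumerate}
\item[(F1)] \emph{Index} \cite[\S3]{DGI}. The Fredholm index of a curve, with unconstrained ends, is $\ind v=k-2+\mu(v)$. By the Riemann--Hurwitz formula, a $d$-fold cover of $v$ has index at least $d\cdot\ind v$.

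\item[(F2)] \emph{Transversality} \cite[Ch.~3]{MS}, \cite[\S3]{We}. For generic admissible $J$, all simple curves other than $E_1,E_2$ are regular. Along a generic path with given endpoints, the parametrized moduli spaces of such curves, and of pairs of such curves with distinct images, are regular at interior times. So at each interior time at most one simple curve other than $E_1,E_2$ fails to be regular.

\item[(F3)] \emph{Compactness} \cite{BEHWZ,CM}. Consider a sequence of spheres or planes of bounded area, for almost complex structures that converge or that stretch the neck along a torus. A subsequence converges to a genus zero building. This consists of \emph{main} components in the complement of the tori and \emph{lower} components in $\R\times\T^3$ or $T^*\T^2$, joined along orbits and nodes. The areas and Maslov indices of the main components add up to those of the original curves. Every nonconstant lower component has at least two punctures, since no geodesic is contractible.

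\item[(F4)] \emph{Automatic transversality} \cite[Theorem 1]{We}. An embedded sphere with $c_1=1$ is regular. An embedded plane with $\mu=2$ and simple asymptotic orbit is regular, of index $0$, among planes with that fixed orbit. So each persists uniquely under small changes of $J$ and of the orbit.

\item[(F5)] \emph{Asymptotics} \cite{HWZ}, \cite[\S5]{DGI}. The ends of a curve converge to trivial cylinders exponentially, with all derivatives. In a compact smooth family of planes the convergence is uniform and includes the derivatives along the family.
\end{enumerate}

We also use positivity of intersections and the adjunction inequality \cite[Appendix E]{MS}. In particular, a simple curve that is a limit of embedded curves is embedded.

\begin{lem}\label{l:index}
Suppose that all simple $J$-curves other than $E_1,E_2$ have index $\ge0$. Let $\bv$ be a limit building with $\mu(\bv)=2$.
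\begin{enumerate}
\item[(i)] If $\bv$ is a limit of spheres in the class $[D_s]$, then it is a single closed sphere.
\item[(ii)] If $\bv$ is a limit of planes, then its nonconstant main components are one plane with $\mu=2$, possibly some cylinders with $\mu=0$, and possibly some covers of $E_1,E_2$. The asymptotic orbit of $\bv$ is an asymptotic orbit of the plane or of one of these cylinders.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $\bv$ at its nodes into pieces. A piece that is a nonconstant closed curve either has $\mu\ge2$, or covers some $E_j$ and has $\mu=0$.

Any other nonconstant piece is a tree of punctured components. It glues to a sphere or a plane, of Euler characteristic $\chi=2$ or $1$. By (F1),
$$
\sum_{\rm main}\ind v+\sum_{\rm lower}(k-2)=\mu-\chi ,
$$
and all terms on the left are nonnegative. The tree has at least $\chi$ components with just one puncture. These are main planes, and they have odd index. Hence $\mu\ge2\chi$. If $\chi=1$ and $\mu=2$, there is exactly one plane, it has index $1$, and all other components of the piece are cylinders with $\mu=0$. A cylinder in $\R\times\T^3$ with a negative end is trivial, because homologous geodesics have equal length. This proves (ii).

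In case (i) no piece has punctures. So $\bv$ consists of covers of the $E_j$ and one simple sphere with $c_1=1$. The class of this sphere is $[D_s-m_1E_1-m_2E_2]$ with $m_j\ge0$, and its square is $-1-2\sum(m_j+m_j^2)$. The adjunction inequality forces $m_1=m_2=0$.
\end{proof}

\subsection{Stage 1: the planes of one torus}
For $y\in\R/\Z$ consider the planes
$$
P_0^\pm(y)=\{x=a,\ t=y,\ \pm p>0\}.
$$
They have area $1$ and Maslov index $2$. They are asymptotic to simple orbits $\gamma^\pm(y)$, which correspond to the two orientations of one geodesic. Fix an admissible $J_0$ for which these planes and $D_s$ are holomorphic.

A \emph{standard sphere} for $J$ is an embedded $J$-sphere homotopic to $D_s$ in $Y\smallsetminus L$. A \emph{standard pair at $y$} is a pair of embedded $J$-planes $P^\pm$ homotopic to $P_0^\pm(y)$ through maps to $Y\smallsetminus L$ asymptotic to $\gamma^\pm(y)$.

Given a standard pair, truncate both planes at a small radius $|\xi|=\eps$. Join their boundaries by an annulus close to $\{t=y,\ |\xi|=\eps,\ x\le a\}$. We call the resulting sphere the \emph{inner sphere} of the pair. It is homologous to $D_0$ in $Y\smallsetminus L$, since this is true for the pair $P_0^\pm(y)$.

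\begin{lem}\label{l:bound}
Suppose that $J$ has a standard sphere $Z$, and has standard pairs at infinitely many $y$. Then every $J$-curve $v$ that does not cover $E_1$, $E_2$ or $Z$ satisfies $\w(v)\ge\frac12\mu(v)$.
\end{lem}

\begin{proof}
We have $v\cdot E_j\ge0$ and $v\cdot D_s=v\cdot Z\ge0$. By \eqref{e:area} it remains to show that $v\cdot D_0\ge0$.

Choose a standard pair at some $y$ such that no end of $v$ covers $\gamma^\pm(y)$. We compute $v\cdot D_0$ using its inner sphere, with $\eps$ very small. Intersections with the two planes are positive. An end of $v$ whose geodesic has class $(m_1,m_2)$ lies in the direction $\xi\in\R_{>0}(m_1,m_2)$. It misses the annulus if $m_1\ge0$. If $m_1<0$, it meets the annulus transversally in $|m_1|$ points, with a sign that does not depend on $(m_1,m_2)$. This sign is positive, as one sees from the disc
$$
\beta_0=\{x\le a\}\times\{z\},\qquad z\in C_0,
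$$
which has $(m_1,m_2)=(-1,0)$ and $\beta_0\cdot D_0=1$.
\end{proof}

\begin{prop}\label{p:one}
Every generic admissible $J$ has a standard sphere and a smooth family of standard pairs $P^\pm(y)$, $y\in\R/\Z$.
\end{prop}

\begin{proof}
Join $J_0$ to $J=J_1$ by a generic path $J_\la$. By (F4), $D_s$ and $P_0^\pm(y)$ extend to smooth families $Z_\la$ and $P^\pm_\la(y)$ of embedded curves for small $\la$. Suppose that these are defined for $\la<\la_0$, where $0<\la_0\le1$.

Consider a limit building $\bv$ of spheres $Z_{\la_n}$, or of planes $P_{\la_n}^\pm(y_n)$, with $\la_n\to\la_0$. Call it \emph{degenerate} if it has at least two nonconstant main components. A limit that is not degenerate is a single simple curve, hence is embedded, and (F4) applies to it. So it suffices to exclude degenerate limits, for then the families extend to $\la_0$ and slightly beyond.

Suppose that $\bv$ is degenerate. Since $\mu(\bv)=2$, some main component covers a simple curve $v$ with
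$$
\mu(v)\ge2,\qquad \w(v)<\w(\bv)\le1 .
$$
We claim:
\begin{itemize}
\item[$(*)$] If $J'$ satisfies the hypotheses of Lemma~\ref{l:bound}, then no $J'$-curve has the same area, Maslov index and number of punctures as $v$.
\end{itemize}
Indeed, such a curve would have to cover the standard sphere. So $v$ would be closed, with $\w(v)\ge1-2\de$. This is impossible if $\bv$ is a limit of spheres, since then $\w(\bv)=1-2\de$. If $\bv$ is a limit of planes, it also has a punctured main component, and then $\w(\bv)\ge1-2\de+r>1$. This proves $(*)$.

A regular curve $v$ would persist to some $\la<\la_0$, contradicting $(*)$. So $v$ is not regular. By (F2) we get $\la_0<1$, and all simple $J_{\la_0}$-curves other than $v,E_1,E_2$ are regular. Since $\ind v\ge0$ as well, Lemma~\ref{l:index} applies. It shows that $\bv$ is a limit of planes. It also shows that the orbit of $\bv$ is an asymptotic orbit of the unique nonregular curve $v$, or of a cylinder that covers a regular cylinder of index $0$. Only countably many $y$ arise in this way.

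Therefore the spheres $Z_\la$ have a nondegenerate limit, and so do the planes $P_\la^\pm(y)$ for all but countably many $y$. Thus $J_{\la_0}$ itself satisfies the hypotheses of Lemma~\ref{l:bound}. Now $(*)$, applied with $J'=J_{\la_0}$, contradicts the existence of $v$.
\end{proof}

\subsection{Stage 2: a fibration compatible with both tori}
Put $L_1=L$ and $L_2=\phi(L)$. We transfer all the notions above to $L_2$ by means of $\phi$.

\begin{lem}\label{l:two}
There is a tame almost complex structure $J_\infty$ on $Y\smallsetminus(L_1\cup L_2)$, cylindrical near both tori and toric near $E_1\cup E_2$, with the following holomorphic curves in $Y\smallsetminus(L_1\cup L_2)$:
\begin{itemize}
\item a sphere $Z$ that is standard for both tori;
\item for $i=1,2$, a smooth family of pairs $P_i^\pm(y)$, $y\in\R/\Z$, that are standard for $L_i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $J_\infty$ be standard on $U\smallsetminus L_1$, on $\phi(U)\smallsetminus L_2$ and near the $E_j$. For $n\in\mathbb N$, let $J^i_n$ be the admissible structure on $Y\smallsetminus L_i$ obtained from $J_\infty$ by closing up the end at the other torus with a neck of length $n$. It agrees with $J_\infty$ outside a neighborhood of the other torus, and this neighborhood shrinks as $n\to\infty$. Choose $J_\infty$ so that it and all the $J_n^i$ are generic. Then Proposition~\ref{p:one} and Lemma~\ref{l:bound} apply to each $J^i_n$.

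Fix $i$, and consider a limit as $n\to\infty$ of standard spheres or planes for $J_n^i$. A limit of spheres is a single sphere, by Lemma~\ref{l:index}(i). A limit of planes contains a $J_\infty$-plane $v$ with $\mu(v)=2$, by Lemma~\ref{l:index}(ii). It is asymptotic to one of the tori, say $L_j$, and avoids a neighborhood of the other. So it is $J_m^j$-holomorphic for large $m$, and Lemma~\ref{l:bound} gives $\w(v)\ge1$. Hence $v$ is the only nonconstant main component, and $j=i$.

It follows that for large $n$, the standard sphere and all the planes for $J^i_n$ avoid a fixed neighborhood of the other torus. They are therefore $J_\infty$-holomorphic. The spheres obtained for $i=1$ and $i=2$ coincide, since their intersection number is $-1$.
\end{proof}

\begin{lem}\label{l:smooth}
There are disjoint embedded hypersurfaces $\Sigma_1,\Sigma_2\cong S^1\times S^2$ in the complement of $E_1\cup Z\cup E_2$ with the following properties.
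\begin{itemize}
\item $\Sigma_i$ contains $L_i$ and is foliated by symplectic spheres in the class $F$.
\item Each of these spheres meets $L_i$ in a circle that divides it into discs of area $1$.
\item When pushed off $\Sigma_i$ to one of its two sides, these spheres are homologous in $Y\smallsetminus L_i$ to the inner spheres of $L_i$.
\end{itemize}
\end{lem}

\begin{proof}
The closure of $P_i^+(y)\cup P_i^-(y)$ is a continuous sphere in the class $F$. Two such spheres, for different $(i,y)$, can meet only at points where both are holomorphic. Since $F\cdot F=0$, they are disjoint. In the same way they miss $E_1\cup Z\cup E_2$. Also $P_i^+(y)\cap P_i^-(y)=\emptyset$, since an intersection would persist when $y$ is varied in one of the two planes.

The $y$-derivative of $P_i^\pm(y)$ gives a section of its normal bundle. This section solves a linear Cauchy--Riemann equation and is nonzero near the puncture. Its zeros therefore have positive index, and a zero would make nearby planes intersect. So each of the four families sweeps out an embedded hypersurface.

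We smooth these along $L_i$ as in \cite[\S5]{DGI}. Near $L_i$ use the coordinates $(\xi_1,\xi_2,t,\theta)$, and put $s=\log|\xi_2|$. For $s\ll0$, the only parts of the planes that come this close to $L_i$ are their own ends. These are graphs
$$
(\xi_1/|\xi_2|,\ t-y)=w^\pm(y,s,\theta),
$$
where $w^\pm$ and its derivatives tend to $0$ uniformly as $s\to-\infty$, by (F5).

Replace $w^\pm$ by $\chi(s-s_0)w^\pm$, where $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $s_0\ll0$ the new graphs are $C^1$-small in these coordinates. So they are symplectic, and they still sweep out embedded hypersurfaces. Near $L_i$ the two modified planes at $y$ are now the two halves of the annulus $\{\xi_1=0,\ t=y\}$. They therefore join to a smooth symplectic sphere. The relative classes of the planes have not changed, so both have area $1$. The push-off to the side $\xi_1<0$ is homologous to the inner sphere.
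\end{proof}

Perturb $Z$ near $E_1$ and $E_2$ so that it meets them $\w$-orthogonally \cite[Lemma 2.3]{Go}. A neighborhood of an orthogonal chain of symplectic spheres is determined by their areas and self-intersections \cite[\S3]{GS}. So a neighborhood of $E_1\cup Z\cup E_2$ is symplectomorphic to a neighborhood of $E_1\cup D_s\cup E_2$.

The complement of the latter chain is a region $\{x<g(p)\}\subset\C\times S$, where $g\le G+\frac p2$ is piecewise linear. Choose a smooth function $h(p)<g(p)$ close to $g$. Let $W$ be the complement in $Y$ of the neighborhood of $E_1\cup Z\cup E_2$ that corresponds to the open neighborhood $Y\smallsetminus\{x\le h(p)\}$ of $E_1\cup D_s\cup E_2$. Then $\Sigma_1$ and $\Sigma_2$ lie in the interior of $W$. A collar of $\partial W$ is identified with a collar of the boundary of $\{x\le h(p)\}$, and
\begin{equation}\label{e:vol}
\int_W\tfrac12\w^2=\int_Sh\,\w_S .
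\end{equation}
The collar is foliated by the symplectic spheres $\{t=\text{const},\ x-h(p)=\text{const}\}$, which lie in the class $F$.

\begin{prop}\label{p:fib}
There is a smooth fibration $\pi\colon W\to\bD$ over a closed disc whose fibers are symplectic spheres in the class $F$. The spheres in the collar and in $\Sigma_1,\Sigma_2$ are among the fibers.
\end{prop}

\begin{proof}
Choose a tame almost complex structure on $W$ for which all these spheres are holomorphic. A holomorphic sphere in the class $F$ that meets the collar is one of the collar spheres. Every class in $H_2(Y)$ orthogonal to $E_1,Z,E_2$ is a multiple of $F$, so no bubbling can occur in $W$.

The argument of Gromov and McDuff \cite{Gr,Mc90} therefore applies. The holomorphic spheres in the class $F$ are embedded, regular and disjoint, and the set they cover is open and closed. So they are the fibers of a fibration of $W$ over a compact connected surface with boundary. Since $\chi(W)=\chi(Y)-\chi(E_1\cup Z\cup E_2)=6-4=2$, the base is a disc.
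\end{proof}

Thus $\Gamma_i=\pi(\Sigma_i)$, $i=1,2$, are disjoint embedded circles. Let $\bD_i\subset\bD$ be the disc bounded by $\Gamma_i$. We orient $\bD$ so that its orientation, together with that of the fibers, gives the symplectic orientation of $W$.

Choose a trivialization $W\cong\bD\times S$ that is symplectic on the fibers. Over $\Gamma_i$ the torus $L_i$ is a loop of equators, which can be oriented continuously. The space of oriented equators is homotopy equivalent to $S^2$, so this loop is contractible. After changing the trivialization near $\Gamma_i$, we may therefore assume that
$$
L_i=\Gamma_i\times C_0\qquad(i=1,2).
$$

\begin{lem}\label{l:a}
For $z\in C_0$, the disc $A_i=\bD_i\times\{z\}$ has area $a$.
\end{lem}

\begin{proof}
We use the notation for $L_1$; the proof for $L_2$ is the same after applying $\phi$. The fibers over $\bD\smallsetminus\bD_1$ are homologous in $Y\smallsetminus L_1$ to the collar spheres. Hence they are homologous to $E_1+2Z+E_2$, and so to $E_1+2D_s+E_2$. Their intersection number with $\beta_0$ is thus $0$, whereas $\beta_0\cdot D_0=1$. By Lemma~\ref{l:smooth}, it must be the fibers over the interior of $\bD_1$ that are homologous to $D_0$. So $A_1\cdot D_0=1$.

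Since $A_1\subset W$, we have $A_1\cdot E_j=0$ and $A_1\cdot D_s=A_1\cdot Z=0$. The vertical tangent bundle contributes $0$ to the Maslov index of $A_1$, and the base contributes $2$. Now \eqref{e:area} gives $\w(A_1)=1+(a-1)=a$.
\end{proof}

\subsection{Stage 3: holonomy and spectral invariants}
Let $\cG=\Ham(S)\times\R$. A Hamiltonian $H\colon[0,1]\times S\to\R$ determines the element $[H]\in\cG$ that consists of its time one map and its mean value. Write $g<g'$ if $g^{-1}g'=[H]$ for some $H$ with $\int_0^1\min_SH_t\,dt>0$. This relation is transitive, and it is invariant under left and right multiplication. Since the flow of $p$ has period one, $\tau=[p/2]$ satisfies $\tau^2=1$.

The equator $C_0$ is monotone. Its quantum homology over $\Z/2$ has basis $[C_0]$, $[pt]$ over the Novikov ring. The class $[C_0]$ is the unit, and $[pt]*[pt]=T\,[C_0]$, where the Novikov variable $T$ has area $1$ \cite{BC}. Let $c_+(H)$ and $c_-(H)$ be the Lagrangian spectral invariants of $[C_0]$ and $[pt]$. Leclercq--Zapolsky \cite{LZ} prove the following properties of spectral invariants $c(\alpha;H)$.
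\begin{itemize}
\item They depend only on the mean value of $H$ and on the homotopy class of its flow relative to the endpoints.
\item $c(\alpha;K)-c(\alpha;H)\ge\int_0^1\min_S(K_t-H_t)\,dt$, and adding a constant to $H$ adds that constant to $c(\alpha;H)$.
\item The triangle inequality $c(\alpha*\alpha';gg')\le c(\alpha;g)+c(\alpha';g')$ holds, and $c(T\alpha;g)=c(\alpha;g)-1$.
\item Duality gives $c_-(g)=-c_+(g^{-1})$.
\item If each $H_t$ is constant on $C_0$, then $c_+(H)=\int_0^1H_t|_{C_0}\,dt$.
\end{itemize}
Apply the last property to $H$ and to its inverse, and use the triangle inequality. This shows that composing with the flow of such an $H$, on either side, adds $\int_0^1H_t|_{C_0}\,dt$ to both $c_+$ and $c_-$. The group $\pi_1(\Ham(S))$ is generated by the flow of $p$, which has mean zero and vanishes on $C_0$. Hence $c_\pm$ descend to $\cG$. Define
$$
\rho=\tfrac12(c_++c_-)\colon\cG\to\R .
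$$

\begin{lem}\label{l:rho}
The function $\rho$ has the following properties.
\begin{enumerate}
\item[(i)] If $g<g'$, then $\rho(g)<\rho(g')$.
\item[(ii)] If $k=[H]$, where each $H_t$ is constant on $C_0$ and $\int_0^1H_t|_{C_0}\,dt=c$, then $\rho(kg)=\rho(gk)=\rho(g)+c$.
\item[(iii)] If $g^2=1$, then $\rho(g)=0$.
\item[(iv)] $\rho(gg')\le\rho(g)+\rho(g')+\frac14$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from the discussion above. Duality gives $\rho(g^{-1})=-\rho(g)$, and hence (iii). For (iv), apply the triangle inequality to all four products of basis elements:
\begin{align*}
c_+(gg')&\le c_+(g)+c_+(g'), & c_-(gg')&\le c_+(g)+c_-(g'),\\
c_-(gg')&\le c_-(g)+c_+(g'), & c_+(gg')-1&\le c_-(g)+c_-(g').
\end{align*}
The sum of these is $4\rho(gg')-1\le4\rho(g)+4\rho(g')$.
\end{proof}

We return to $W=\bD\times S$. Since $\bD$ is contractible and $S$ is simply connected, we can write $\w=\w_S+d\sigma$, where the $1$-form $\sigma$ vanishes on the fibers. A path $\gamma$ in $\bD$ gives the Hamiltonian $H_t=\sigma(\dot\gamma(t))$. With a suitable sign convention, its flow is parallel transport along the characteristics of $\pi^{-1}(\gamma)$. Put $\hol(\gamma)=[H]\in\cG$. This is multiplicative under concatenation of paths.

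Nondegeneracy of $\w$ says that this connection has positive curvature, cf.\ \cite{Po}. We use this in the following form. Let $\gamma_s(t)$ be a homotopy with fixed endpoints whose Jacobian with respect to $ds\wedge dt$ is nonnegative and not identically zero. Then
\begin{equation}\label{e:curv}
\hol(\gamma_0)<\hol(\gamma_1).
\end{equation}
To see this, pull back the fibration to the square and trivialize it by parallel transport in the $s$-direction. The form becomes $\w_S+d(H^s_t\,dt)$, where $[H^s]=\hol(\gamma_s)$. Half its square is $\partial_sH^s_t\;\w_S\wedge ds\wedge dt$. So $\partial_sH^s_t$ is nonnegative, and it is positive on the whole fiber wherever the Jacobian is positive.

\begin{proof}[Proof of Theorem~\ref{t:obs}]
Let $k_i=\hol(\Gamma_i)$, where $\Gamma_i$ is oriented as $\partial\bD_i$. Since $\Gamma_i\times C_0$ is Lagrangian, the Hamiltonian $H_t$ that defines $k_i$ is constant on $C_0$ for each $t$. By Stokes' theorem and Lemma~\ref{l:a}, $\int_0^1H_t|_{C_0}\,dt=\w(A_i)=a$. Therefore
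\begin{equation}\label{e:shift}
\rho(k_ig)=\rho(gk_i)=\rho(g)+a\qquad\text{for all }g\in\cG .
\end{equation}

Next we identify $\hol(\partial\bD)$. The collar model shows that the monodromy of the characteristic foliation of $\partial W$ is conjugate to the time one map of $h$. By Stokes' theorem and \eqref{e:vol}, the mean value of $\hol(\partial\bD)$ equals that of $h$. So $\hol(\partial\bD)$ is conjugate in $\cG$ to $[h]$. Since $h<G+\frac p2$, we have $[h]<[G]\,\tau$, where $[G]$ is the central element given by the constant Hamiltonian $G$.

Suppose first that the discs are nested, say $\bD_2\subset\bD_1$. Join $\Gamma_2$ to $\Gamma_1$ by an arc in the annulus between them, with holonomy $g$. Then \eqref{e:curv} gives $gk_2g^{-1}<k_1$, that is, $gk_2<k_1g$. This contradicts \eqref{e:shift} and Lemma~\ref{l:rho}(i).

So $\bD_1$ and $\bD_2$ are disjoint. Join them to a point of $\partial\bD$ by arcs, and apply \eqref{e:curv} to the complement of the two discs and the arcs. After conjugating, and relabelling if necessary, we obtain $g\in\cG$ and a conjugate $\tau'$ of $\tau$ such that
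$$
k_1\,g\,k_2\,g^{-1}<[G]\,\tau' .
$$
Multiply on the right by $g$ and apply $\rho$. By \eqref{e:shift} and Lemma~\ref{l:rho},
$$
2a+\rho(g)=\rho(k_1gk_2)<G+\rho(\tau'g)\le G+\rho(\tau')+\rho(g)+\tfrac14 .
$$
Finally $\rho(\tau')=0$, because $\tau'$ is an involution. Hence $2a<G+\frac14$.
\end{proof}

\end{document}
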